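\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\PCSP}{\mathrm{PCSP}}
\newcommand{\compP}{\mathsf{P}}
\newcommand{\compNP}{\mathsf{NP}}
\newcommand{\st}{\;:\;}

\title{A short proof that small Promise CSPs can need large sandwiches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Promise Constraint Satisfaction Problem, sandwich, cyclic
polymorphism, zero-sum sequence}

\begin{document}

\begin{abstract}
The Promise Constraint Satisfaction Problem $\PCSP(\A,\B)$ is tractable as soon
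as there are homomorphisms $\A\to\C\to\B$ for some structure $\C$ with a
tractable CSP. Kazda, Mayr and Zhuk constructed, for each $n>1$ and each prime
$p$, structures $\A,\B$ on $n$ elements for which the smallest such $\C$ has $p$
elements (unless $\compP=\compNP$). The hard step in their proof is that the
function $(\sum_{i=1}^p a_ix_i \bmod p)\bmod n$ is never cyclic when the
coefficients add up to $1$ modulo $p$.

We prove this in a few lines, for all integers $n,p>1$, by comparing a zero-sum
set of coefficients with one of its cyclic shifts and then comparing their
complements. This yields their theorem in full. It also shows that the arity of
their relation can be lowered from $n^p$ to $p(p-1)$.
\end{abstract}

\maketitle

\section{Introduction}

Every relational structure $\A$ defines a \emph{Constraint Satisfaction Problem}:
\begin{quote}
$\CSP(\A)$\\
Input: a finite structure $\X$ in the signature of $\A$\\
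Output: yes if $\X\to\A$, and no if $\X\not\to\A$
\end{quote}
Here an arrow stands for the existence of a homomorphism. The \emph{promise}
version goes back to Austrin, Guruswami and H\r{a}stad~\cite{AGH17}. It is
specified by two structures with $\A\to\B$:
\begin{quote}
$\PCSP(\A,\B)$\\
Input: a finite structure $\X$ such that $\X\to\A$ or $\X\not\to\B$\\
Output: yes if $\X\to\A$, and no if $\X\not\to\B$
\end{quote}

A structure $\C$ with $\A\to\C\to\B$ is said to be \emph{sandwiched} by $\A$ and
$\B$. Any algorithm for $\CSP(\C)$ then solves $\PCSP(\A,\B)$ as well. So one
would like to know how large $\C$ has to be if $\CSP(\C)$ is to be tractable,
that is, in $\compP$. In this introduction we assume $\compP\neq\compNP$.

Barto~\cite{Bar19} proved that $\C$ may have to be infinite although $\A$ and
$\B$ are finite; further examples are in~\cite{AB21}. Deng, El Sai, Manders,
Mayr, Nakkirt and Sparks~\cite{DEMMNS} found two-element structures for which the
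least possible size of $\C$ is $3$. Kazda, Mayr and
Zhuk~\cite[Theorem 3.1]{KMZ22} then showed that every prime $p$ occurs as this
least size, for structures $\A,\B$ of any prescribed size $n>1$. We restate their
result as Theorem~\ref{thm:main} and give a simpler proof of it.

Most of the work in~\cite{KMZ22} goes into the homomorphism $\C\to\B$. One has to
show that
\[
 (x_1,\dots,x_p)\mapsto\Bigl(\sum_{i=1}^p a_ix_i \bmod p\Bigr)\bmod n
\]
is not cyclic if $\sum_i a_i\equiv1\pmod p$. The argument
of~\cite[Lemma 3.2]{KMZ22}, the only earlier one we know of, starts with an
induction that gives a formula for $\lfloor\sum_i a_ix_i/p\rfloor$ when $n$ does
not divide $p$. From this it deduces that a cyclic function of the above form is
symmetric. It then sorts the coefficients, estimates their deviations from the
median, and excludes a remaining extremal case according to the parity of $p$.

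Our Lemma~\ref{lem:main} needs none of these steps. We pick a nonempty set of
coefficients whose sum is $0$ modulo $p$, and a cyclic shift of it whose sum is
not. Evaluating the function at these two sets and at their complements shows
that $n$ divides $p$, which is immediately contradictory.

The existence of the zero-sum set is a classical application of the pigeonhole
principle. Summing over all cyclic shifts, and the final contradiction when $n$
divides $p$, already occur in the proof of~\cite[Lemma 3.2]{KMZ22}. The new point
is the use of a zero-sum set together with its complement. For the remaining
assertions of Theorem~\ref{thm:main} we follow~\cite{KMZ22} with minor shortcuts.
In particular the lower bound comes, as it does there, from a theorem of Barto
and Kozik~\cite{BK12}. No result of~\cite{KMZ22} is assumed.

Since our argument inspects only a few values of the function, the arity of the
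examples drops from $n^p$ to $p(p-1)$ (Corollary~\ref{cor:arity}). We close with
a shortened proof for the second, ternary, family of examples in~\cite{KMZ22}
(Theorem~\ref{thm:ternary}).

\section{Preliminaries}

We keep the notation of~\cite{KMZ22} and refer to~\cite{BBKO21} for background.
Thus $[n]:=\{0,\dots,n-1\}$, and $a\bmod p$ is the element of $[p]$ that is
congruent to the integer $a$. The operation $\bmod$ is applied after summation.
All structures below are finite and have finitely many relations.

A \emph{homomorphism} $\A\to\B$ is a map $A\to B$ that sends every tuple of every
relation $R^\A$ to a tuple of $R^\B$. A map $f\colon A^p\to B$ is a
\emph{polymorphism} from $\A$ to $\B$ if its coordinatewise application to any
$p$ tuples of a relation $R^\A$ gives a tuple of $R^\B$. For $\A=\B$ we speak of
a polymorphism of $\A$. The $i$-th \emph{projection} is
$\pi_i(x_1,\dots,x_p):=x_i$. A function $f$ is \emph{cyclic} if it satisfies the
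identity
\[ f(x_1,x_2,\dots,x_p)=f(x_2,\dots,x_p,x_1). \]

We read the indices $1,\dots,p$ modulo $p$. The \emph{shifts} of a set
$I\subseteq\{1,\dots,p\}$ are the sets $I+k:=\{i+k\st i\in I\}$ for $k\in[p]$.
We write $\overline I$ for the complement of $I$ and $e_I\in\{0,1\}^p$ for its
characteristic tuple. If $J$ is a shift of $I$, then $\overline J$ is a shift of
$\overline I$, and $f(e_I)=f(e_J)$ for every cyclic $f$.

A structure is \emph{affine} if its universe carries an abelian group such that
each relation is a coset of a subgroup of a power of that group. Its CSP is a
system of linear equations and lies in $\compP$.

A relation is \emph{pp-definable} from $\A$ if it can be defined from the
relations of $\A$ and equality by conjunction and existential quantification. The
CSP of such a relation reduces to $\CSP(\A)$ by substituting the definition for
each constraint.

We use the following standard facts. The CSPs of the Boolean relations
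$\{(1,0,0),(0,1,0),(0,0,1)\}$ (\emph{1-in-3}) and
$\{0,1\}^3\setminus\{(0,0,0),(1,1,1)\}$ (\emph{not-all-equal}) are
$\compNP$-complete, whereas 2-SAT is in $\compP$~\cite{Sch78}. For $n>2$ the CSP
of the relation $\neq$ on $[n]$, that is, graph $n$-coloring, is
$\compNP$-complete; see~\cite{HN90}.

The only other result we cite is the theorem of Barto and Kozik on cyclic terms,
combined with the hardness criterion of~\cite{BJK05}. It is stated in the
following form also in~\cite{AB21,KMZ22}.

\begin{thm}[{\cite[Theorem 4.1]{BK12}}]\label{thm:cyclic}
A finite structure $\D$ that has no cyclic $p$-ary polymorphism for some prime
$p>|D|$ has an $\compNP$-complete CSP.
\end{thm}

Given homomorphisms $\A\xrightarrow{r}\D\xrightarrow{s}\B$ and a cyclic $p$-ary
polymorphism $c$ of $\D$, the map $x\mapsto s(c(r(x_1),\dots,r(x_p)))$ is a
cyclic polymorphism from $\A$ to $\B$. This gives a well-known consequence.

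\begin{cor}\label{cor:cyclic}
Suppose that $p$ is prime and that no $p$-ary polymorphism from $\A$ to $\B$ is
cyclic. Then $\CSP(\D)$ is $\compNP$-complete whenever $\A\to\D\to\B$ and
$|D|<p$.
\end{cor}

\section{Large affine sandwiches}

The structures in the next theorem have one relation of arity $n^p$. Its
coordinates are indexed by $[n]^p$, so its tuples are functions on $[n]^p$. Only
item~(2) requires $p$ to be prime.

\begin{thm}[{\cite[Theorem 3.1]{KMZ22}}]\label{thm:main}
Fix integers $n,p>1$. Define $\A=([n],R^\A)$, $\B=([n],R^\B)$ and
$\C=([p],R^\C)$ by
\begin{align*}
 R^\A&:=\{\pi_1,\dots,\pi_p\},\\
 R^\B&:=\{\text{all non-cyclic functions }[n]^p\to[n]\},\\
 R^\C&:=\Bigl\{x\mapsto\sum_{i=1}^p a_ix_i\bmod p\st
   a_1,\dots,a_p\in[p],\ \sum_{i=1}^p a_i\equiv1\pmod p\Bigr\}.
\end{align*}
\begin{enumerate}
\item The maps $g(x):=x\bmod p$ and $h(x):=x\bmod n$ are homomorphisms
 $\A\xrightarrow{g}\C\xrightarrow{h}\B$. The structure $\C$ is affine, so
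 $\CSP(\C)$ is in $\compP$.
\item For prime $p$, every $\D$ with $\A\to\D\to\B$ and $|D|<p$ has an
 $\compNP$-complete CSP.
\item The problem $\PCSP(\A,\B)$ is in $\compP$. The problem $\CSP(\A)$ is in
 $\compP$ for $p=2$ and $\compNP$-complete for $p>2$. The problem $\CSP(\B)$ is
 in $\compP$ for $n=p=2$ and $\compNP$-complete for all other $n,p$.
\end{enumerate}
\end{thm}

We begin with the assertion about $h$.

\begin{lem}\label{lem:main}
Let $n,p>1$, and let $a_1,\dots,a_p\in[p]$ satisfy
$\sum_{i=1}^p a_i\equiv1\pmod p$. Then
\[
 f\colon[n]^p\to[n],\quad
 x\mapsto\Bigl(\sum_{i=1}^p a_ix_i\bmod p\Bigr)\bmod n,
\]
is not cyclic.
\end{lem}

\begin{proof}
Put $v(I):=\sum_{i\in I}a_i\bmod p$, so that $f(e_I)=v(I)\bmod n$. Suppose that
$f$ is cyclic. Then
\begin{equation}\label{eq:shift}
 v(I)\equiv v(J)\pmod n\quad\text{whenever $J$ is a shift of $I$.}
\end{equation}

Two of the $p+1$ sums $0,\ a_1,\ a_1+a_2,\ \dots,\ a_1+\dots+a_p$ agree modulo
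$p$. Hence $v(I)=0$ for some nonempty interval $I$, and $|I|<p$ because the full
sum is $1$ modulo $p$. Each index lies in $I+k$ for exactly $|I|$ values of
$k\in[p]$, so
\[
 \sum_{k\in[p]}v(I+k)\equiv|I|\sum_{i=1}^p a_i\equiv|I|\not\equiv0\pmod p.
\]
Thus some shift $J$ of $I$ has $t:=v(J)\neq0$. By~\eqref{eq:shift}, $n$ divides
$t$. In particular $2\leq t\leq p-1$, and so the complements have the values
\[ v(\overline I)=1\quad\text{and}\quad v(\overline J)=p+1-t. \]
By~\eqref{eq:shift} again, $n$ divides their difference $p-t$. Hence $n$ divides
$p$.

Finally, \eqref{eq:shift} for singletons says that $a_i\equiv a_1\pmod n$ for all
$i$. As $n$ divides $p$, we get
$1\equiv\sum_i a_i\equiv pa_1\equiv0\pmod n$, a contradiction.
\end{proof}

The rest of the theorem is now routine.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The relation $R^\C$ is the image of the coset
$\{a\in\Z_p^p\st\sum_i a_i=1\}$ under the linear map
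$a\mapsto(\sum_i a_ix_i)_{x\in[n]^p}$. So it is a coset, and $\C$ is affine. The
choice $a=e_{\{i\}}$ shows that $g\circ\pi_i\in R^\C$. Lemma~\ref{lem:main} says
that $h\circ f\in R^\B$ for all $f\in R^\C$.

(2) Every $p$-ary polymorphism $f$ from $\A$ to $\B$ satisfies
$f=f(\pi_1,\dots,\pi_p)\in R^\B$ and therefore is not cyclic. Apply
Corollary~\ref{cor:cyclic}.

(3) The claim about $\PCSP(\A,\B)$ follows from~(1). Both CSPs clearly lie in
$\compNP$.

We consider $\A$ first. For $p>2$, the values of $\pi_1,\dots,\pi_p$ at the three
points $e_{\{1\}},e_{\{2\}},e_{\{3,\dots,p\}}$ form exactly the 1-in-3 relation.
Quantifying the other coordinates of $R^\A$ pp-defines this relation, so
$\CSP(\A)$ is $\compNP$-hard. For $p=2$, solving an instance means choosing
$\pi_1$ or $\pi_2$ for each constraint so that no variable receives two different
values. Every conflict is caused by at most two choices, so this is an instance
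of 2-SAT.

Now we consider $\B$. For $b,c,d\in[n]$ let $f_{bcd}\colon[n]^p\to[n]$ take the
value $b$ at $e_{\{1\}}$, the value $c$ at $e_{\{2\}}$, and the value $d$
everywhere else. The condition $f_{bcd}\in R^\B$ is a single constraint in the
variables $b,c,d$.
\begin{itemize}
\item Let $n>2$. Since $f_{bcc}$ is cyclic exactly when $b=c$, the relation
 $\neq$ on $[n]$ is pp-definable, and $\CSP(\B)$ is $\compNP$-hard.
\item Let $n=2$ and $p>2$. Since $f_{bcd}(e_{\{3\}})=d$, the function $f_{bcd}$
 is cyclic exactly when $b=c=d$. So not-all-equal is pp-definable, and $\CSP(\B)$
 is $\compNP$-hard.
\item Let $n=p=2$. Then $R^\B$ is given by the equation $f(1,0)+f(0,1)=1$ over
 $\Z_2$. So $\B$ is affine, and $\CSP(\B)$ is in $\compP$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
Some appeal to Theorem~\ref{thm:cyclic} is unavoidable, because item~(2) implies
it. Indeed, let $\E$ be a structure on $[n]$ without cyclic $p$-ary
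polymorphisms, where $p>n>1$ and $p$ is prime. The set $R^\D$ of all $p$-ary
polymorphisms of $\E$ is pp-definable from $\E$, and
$R^\A\subseteq R^\D\subseteq R^\B$. Hence~(2), applied to $\D=([n],R^\D)$, shows
that $\CSP(\E)$ is $\compNP$-complete.
\end{rem}

\section{Small arities}

The proof of Lemma~\ref{lem:main} uses few of the $n^p$ coordinates of the
relation, and the others can be discarded. Let $W$ be the set of all $e_I$ where
$I$ is a shift of $\{1,\dots,\ell\}$ for some $0<\ell<p$. Then $|W|=p(p-1)$, and
$W$ is closed under cyclic shifts. So it makes sense to call a function on $W$
cyclic.

\begin{cor}\label{cor:arity}
Items~(1) and~(2) of Theorem~\ref{thm:main} remain true for the relations of
arity $p(p-1)$ obtained by restricting the functions in $R^\A$ and $R^\C$ to $W$
and letting $R^\B$ consist of all non-cyclic functions $W\to[n]$.
\end{cor}

\begin{proof}
The restriction of a coset to some of its coordinates is a coset, and $g$ is
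still a homomorphism. So is $h$, because the proof of Lemma~\ref{lem:main}
applies~\eqref{eq:shift} only to $I,J,\overline I,\overline J$ and singletons,
whose characteristic tuples all lie in $W$. For~(2), a $p$-ary polymorphism $f$
from $\A$ to $\B$ satisfies $f|_W=f(\pi_1|_W,\dots,\pi_p|_W)\in R^\B$ and hence
is not cyclic. Apply Corollary~\ref{cor:cyclic}.
\end{proof}

For $n=2$ and $p=3$ these are the structures with a $6$-ary relation
from~\cite[Theorem 2.1]{DEMMNS}.

Kazda, Mayr and Zhuk also have examples of arity $3$, in which $\A$ and $\B$ have
$p-1$ elements. The proof below has the same plan as theirs, but an explicit
quadratic sequence takes the place of their rank computation.

\begin{thm}[{\cite[Theorem 3.3]{KMZ22}}]\label{thm:ternary}
Fix a prime $p\geq7$. Let $h\colon[p]\to[p-1]$ send $p-1$ to $1$ and fix all
other elements. Put
\[ S:=\{(x,y,z)\in[p]^3\st x-2y+z\equiv1\pmod p\} \]
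and $\A:=([p-1],S\cap[p-1]^3)$, $\B:=([p-1],h(S))$, $\C:=([p],S)$.
\begin{enumerate}
\item The inclusion and $h$ are homomorphisms $\A\to\C\to\B$, and $\C$ is affine.
 Thus $\PCSP(\A,\B)$ is in $\compP$.
\item Every $\D$ with $\A\to\D\to\B$ and $|D|<p$ has an $\compNP$-complete CSP.
 This includes $\A$ and $\B$.
\end{enumerate}
\end{thm}

\begin{proof}
Item~(1) holds by construction. For~(2), consider
\[ u_i:=\Bigl(\frac{i(i-1)}2+c\Bigr)\bmod p\qquad(i\in\Z) \]
with an integer constant $c$. This sequence has period $p$ because $p$ is odd,
and $u_i-2u_{i+1}+u_{i+2}\equiv1\pmod p$. As $u_0=u_1$, it omits some element of
$[p]$. We choose $c$ so that $p-1$ is omitted. Then all triples
$(u_i,u_{i+1},u_{i+2})$ belong to the relation of $\A$.

A cyclic $p$-ary polymorphism from $\A$ to $\B$ would map the triples for
$i=1,\dots,p$ to a constant triple in $h(S)$. So there would be $(x,y,z)\in S$
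with $h(x)=h(y)=h(z)$. Two elements with the same image under $h$ differ by $0$
or $\pm2$ modulo $p$. Hence $1\equiv(x-y)+(z-y)$ would be congruent to one of
$0,\pm2,\pm4$ modulo $p$, which is false for $p\geq7$. Now
Corollary~\ref{cor:cyclic} applies.
\end{proof}

\end{document}
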